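# Exact localization length of a quantum wire in the crossover from the chiral to the standard universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N$-channel quantum wire with chiral symmetry and Gaussian white-noise disorder is studied in the localized regime, at an arbitrary distance $\varepsilon$ from the band center. All $N$ Lyapunov exponents are found exactly in the three chiral classes, including dimerization and unequal disorder strengths in the channels. For equivalent channels, the localization length $\xi$ follows from the integrated density of states $\mathcal N$ through $\xi_{\rm st}/\xi=d\ln\mathcal N/d\ln\varepsilon$, where $\xi_{\rm st}$ is its value in the standard class. The solution extends to the four Bogoliubov–de Gennes classes. For even $N$ and no dimerization, $\xi$ rises from its band-center value as $1/|\ln\varepsilon|$. In the chiral orthogonal class it is therefore a non-monotonic function of energy.

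## I. INTRODUCTION

The conductance of a long disordered wire decays as $g\sim e^{-2L/\xi}$. In the three standard universality classes, labeled by $\beta=1,2,4$, the localization length is $\xi_{\rm st}=(\beta N+2-\beta)\ell$, with $N$ the number of channels and $\ell$ the mean free path [1]. Random hopping between two sublattices adds a chiral symmetry, which changes this result at the band center $\varepsilon=0$. There $\xi$ is infinite for odd $N$ and equals $\xi_{\rm st}/\beta$ for even $N$ [2].

Mudry, Brouwer, and Furusaki [3] calculated how transport crosses over from chiral to standard behavior as $\varepsilon$ increases. Their theory is an expansion in $1/N$, restricted to the diffusive regime $L\ll N\ell$. For the localized regime they relied on simulations. These showed that for $\beta=1$ and even $N$ the localization length passes through a maximum, although its two limiting values coincide. A theory of this crossover was left as an open problem.

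For one channel, $\xi(\varepsilon)$ is known exactly [4]. For $N>1$, the density of states has been obtained at all energies [5–7]. Through the Thouless formula it gives the *sum* of the Lyapunov exponents, but not the smallest one, which is $1/\xi$. The individual exponents were known only at $\varepsilon=0$ and in the high-energy limit. For inequivalent channels, analytic results were limited to $N=2$ at $\varepsilon=0$ [7].

The closest work is a recent paper by Grabsch [8], which follows work of Fyodorov and Le Doussal [9]. It treats a different model, the multichannel Schrödinger equation with an isotropic white-noise potential, for $\beta=2$. Grabsch expressed partial sums of Lyapunov exponents as logarithmic derivatives of matrix integrals, and found that $1/\xi\propto d\ln\mathcal N/dE$. That model has no chiral symmetry, and the cases $\beta=1,4$ and anisotropic disorder were left open there.

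In this paper we solve the crossover in the localized regime for the continuum model of Ref. [3], with its parameter $\eta$ equal to one. We obtain all Lyapunov exponents for every $N$, $\beta$, and $\varepsilon\ne0$, and show that

$$
\frac{\xi_{\rm st}}{\xi(\varepsilon)}=\frac{d\ln\mathcal N(\varepsilon)}{d\ln\varepsilon},\tag{1.1}
$$

where $\mathcal N(\varepsilon)$ is the number of states per unit length between $0$ and $\varepsilon$. This is the chiral counterpart of Grabsch's relation.

The method is to follow solutions at energies $\varepsilon$ and $-\varepsilon$ together with their overlap integrals. The enlarged process has an elementary stationary distribution. It is modeled on the matrix Dufresne identity [10], by which the overlap matrix of a matrix Brownian motion has an inverse Wishart law. The matrix $\Pi$ that enters it is familiar from binary Darboux transformations [11].

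Section II defines the model, and Sec. III derives the stationary distribution. The Lyapunov spectrum and Eq. (1.1) are obtained in Sec. IV. The crossover is analyzed in Sec. V, with the low-energy estimates deferred to the Appendix. Section VI contains the conclusions.

## II. MICROSCOPIC MODEL AND TRANSFER MATRIX

Matrices have real, complex, or quaternion entries for $\beta=1,2,4$, and Kramers pairs are counted once. The symbol tr denotes the real part of the trace. The determinant of a Hermitian matrix is the product of its eigenvalues. We take $\varepsilon>0$ and set

$$
n=1+\tfrac12\beta(N-1).
$$

### A. Continuum model with chiral symmetry

The weakly disordered random hopping model reduces to [3]

$$
-\varepsilon\psi=[i\sigma_3\partial_y+\sigma_3v(y)+\sigma_2w(y)]\psi ,
$$

with independent $N\times N$ white noises $v$ and $w$. The sublattice amplitudes $a=(\psi_1+\psi_2)/\sqrt2$ and $b=i(\psi_1-\psi_2)/\sqrt2$ obey

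$$
\partial_ya=(iv+w)a+\varepsilon b,\qquad \partial_yb=(iv-w)b-\varepsilon a .
$$

A common $y$-dependent rotation of $a$ and $b$ removes $v$ and leaves the distribution of $w$ unchanged. Thus

$$
\partial_y\Psi=(\varepsilon J+h)\Psi,\qquad
\Psi=\begin{pmatrix}a\\ b\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
h=\begin{pmatrix}w&0\\0&-w\end{pmatrix},\tag{2.1}
$$

in the Stratonovich sense.

We give the Hermitian matrix $w$ the weight $\exp[-\frac12\int dy\,{\rm tr}\,G^{-1}(w-\mu G)^2]$, with $G$ a positive matrix. For $G=1$ this is the model of Ref. [3] with $\eta=1$, in units in which the Fermi velocity and the length $n\ell=\xi_{\rm st}/2$ equal one. (The parameter $\eta$ weights the fluctuations of ${\rm tr}\,w$.) The number $\mu$ is the dimerization. General $G$ gives the anisotropic model of Ref. [7].

### B. Symmetries

Chiral symmetry is represented by $\mathcal T={\rm diag}(1,-1)$. Except for the dimerization, Secs. III and IV use only that $\mathcal T$ is unitary or antiunitary and that

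$$
\mathcal TJ=-J\mathcal T,\qquad \mathcal T^2=\pm1 .\tag{2.2}
$$

The other solutions of Eq. (2.2) are the Bogoliubov–de Gennes classes [12]. These are CI ($\beta=1$) and DIII ($\beta=4$), with $\mathcal T^2=-1$, and D and C ($\beta=2$), with $\mathcal T$ antiunitary and $\mathcal T^2=+1$ and $-1$. We treat all seven classes together, with $\mu=0$ in the last four.

Let $\mathfrak p$ be the space of Hermitian matrices that anticommute with $J$. Let $\mathfrak p_+$ be the subspace that commutes with $\mathcal T$. Let $\Lambda>0$ commute with $J$ and $\mathcal T$; in the chiral classes $\Lambda={\rm diag}(G^{-1},G^{-1})$. The disorder is

$$
h(y)=\mu\Lambda^{-1}\mathcal T+\sum_\alpha h_\alpha\,\dot B_\alpha(y),\qquad {\rm tr}\,\Lambda h_\alpha h_{\alpha'}=2\delta_{\alpha\alpha'},\tag{2.3}
$$

where the $h_\alpha$ are a basis of $\mathfrak p_+$ and the $\dot B_\alpha$ are independent unit white noises.

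We will need the identity

$$
\sum_\alpha\{h_\alpha,\{h_\alpha,\Lambda\}\}=4n .\tag{2.4}
$$

The matrices $\frac12\{h_\alpha,\Lambda\}$ form the basis dual to the $h_\alpha$ with respect to $\frac12{\rm tr}\,hh'$, so the sum does not depend on $\Lambda$. For $\Lambda=1$, note that $\mathfrak p=\mathfrak p_+\oplus J\mathfrak p_+$ and $(Jh)^2=h^2$. Hence $\sum h_\alpha^2$ is half the corresponding sum over $\mathfrak p$, and does not depend on $\mathcal T$. In the chiral case it is the sum of the squares of an orthonormal basis of Hermitian $N\times N$ matrices, which is $n$.

### C. Transfer matrix

The transfer matrix $M$ of a wire of length $L$ satisfies $M^\dagger JM=J$. Its singular values are $e^{\pm x_j}$, with $x_1\ge\dots\ge x_N\ge0$, and $g=\sum_j\cosh^{-2}x_j$. We define

$$
\gamma_j=\lim_{L\to\infty}\frac{x_j}{L},\qquad \Omega_k=\gamma_1+\dots+\gamma_k,\qquad \xi=\frac1{\gamma_N}.
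$$

For $\Lambda=1$ the values in the standard classes are [1]

$$
\gamma_j^{\rm st}=\tfrac12[1+\beta(N-j)],\qquad
\Omega_k^{\rm st}=\tfrac12k[\beta(N-k)+m],\qquad m\equiv1+\tfrac12\beta(k-1).\tag{2.5}
$$

At the band center of a chiral wire, the exponents are the numbers $|\mu+\beta(N+1-2j)/2|$ [2,7].

## III. SCALING APPROACH

### A. Overlap matrix

Fix $k\le N$. From now on $\Psi$ is a $2N\times k$ matrix of rank $k$ that solves Eq. (2.1) and carries no current, $\Psi^\dagger J\Psi=0$. Its partner $\mathcal T\Psi$ is a solution at energy $-\varepsilon$. The matrix $\Phi=(\Psi,\mathcal T\Psi)$ therefore obeys

$$
\partial_y\Phi=h\Phi+J\Phi\hat\varepsilon,\qquad\hat\varepsilon={\rm diag}(\varepsilon,-\varepsilon).
$$

We introduce an additional Hermitian $k\times k$ variable $R$, with $\partial_yR=\Psi^\dagger\Psi$, and put

$$
\mathcal P=\begin{pmatrix}R&\Theta\\ \Theta^\dagger&\tilde R\end{pmatrix},\qquad
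\Theta=\frac{\Psi^\dagger J\mathcal T\Psi}{2\varepsilon}.\tag{3.1}
$$

The tilde denotes complex conjugation if $\mathcal T$ is antiunitary, and has no effect otherwise. The disorder drops out of $\partial_y\Theta=\Psi^\dagger\mathcal T\Psi$. Hence

$$
\partial_y\mathcal P=\Phi^\dagger\Phi,\qquad \Phi^\dagger J\Phi=[\hat\varepsilon,\mathcal P].\tag{3.2}
$$

So $\mathcal P$ accumulates the overlap integrals of the $2k$ solutions. We restrict to $\mathcal P>0$, a condition that the evolution preserves.

Define

$$
\Pi=\Phi\mathcal P^{-1}\Phi^\dagger,\qquad \Pi_\perp=\tfrac12(\Pi+J\Pi J),\qquad U=\tfrac12{\rm tr}\,\Lambda\Pi .\tag{3.3}
$$

Equation (2.2) gives $\tilde\Theta=\pm\Theta^\dagger$, so that

$$
\mathcal T\Phi=\Phi\mathsf s,\qquad \tilde{\mathcal P}=\mathsf s^\dagger\mathcal P\mathsf s,\qquad
\mathsf s=\begin{pmatrix}0&\pm1\\1&0\end{pmatrix}.\tag{3.4}
$$

It follows that $\Pi$ commutes with $\mathcal T$, and that $\Pi_\perp\in\mathfrak p_+$.

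In the chiral classes we write $P=R+\Theta$ and $Q=R-\Theta$. Then

$$
\begin{gathered}
\partial_yP=2a^\dagger a,\qquad \partial_yQ=2b^\dagger b,\qquad a^\dagger b=\tfrac12\varepsilon(Q-P),\\
\Pi=2\,{\rm diag}(aP^{-1}a^\dagger,\;bQ^{-1}b^\dagger).
\end{gathered}\tag{3.5}
$$

### B. Stationary solution of the Fokker–Planck equation

The pair $(\Psi,R)$ is a diffusion process with generator $\frac12\sum_\alpha X_\alpha^2+X_0$. Here $X_\alpha$ is the derivative along $\delta\Psi=h_\alpha\Psi$. The drift $X_0$ is the derivative along $\delta\Psi=(\varepsilon J+\mu\Lambda^{-1}\mathcal T)\Psi$, $\delta R=\Psi^\dagger\Psi$.

These vector fields are free of divergence and conserve $\Psi^\dagger J\Psi$. For a density $\varrho$ with respect to $d\Psi\,\delta(\Psi^\dagger J\Psi)\,dR$, the stationary Fokker–Planck equation is therefore $\frac12\sum X_\alpha^2\varrho=X_0\varrho$. We now show that it is solved by

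$$
\varrho(\Psi,R)=(\det\mathcal P)^{-n}\left(\frac{\det P}{\det Q}\right)^{\mu}e^{-U}.\tag{3.6}
$$

The noise leaves $\mathcal P$ fixed, so $X_\alpha\Pi=\{h_\alpha,\Pi\}$ and $X_\alpha U={\rm tr}\,\Lambda h_\alpha\Pi_\perp$. Completeness of the $h_\alpha$ in $\mathfrak p_+$ gives $\sum(X_\alpha U)^2=2\,{\rm tr}\,\Lambda\Pi_\perp^2$. Equation (2.4) gives $\sum X_\alpha^2U=2n\,{\rm tr}\,\Pi$. Thus

$$
\frac1{2\varrho}\sum_\alpha X_\alpha^2\varrho={\rm tr}\,\Lambda\Pi_\perp^2-n\,{\rm tr}\,\Pi .\tag{3.7}
$$

For the drift, Eqs. (3.2) and (3.5) give

$$
X_0\ln\det\mathcal P={\rm tr}\,\Pi,\qquad X_0\ln\frac{\det P}{\det Q}={\rm tr}\,\mathcal T\Pi ,\tag{3.8}
$$

$$
X_0U=\mu\,{\rm tr}\,\mathcal T\Pi-\tfrac12{\rm tr}\,\Lambda\Pi^2+\tfrac12{\rm tr}\,\Lambda J\Phi[\hat\varepsilon,\mathcal P^{-1}]\Phi^\dagger .
$$

By the second of Eqs. (3.2), $\Phi[\hat\varepsilon,\mathcal P^{-1}]\Phi^\dagger=-\Pi J\Pi$. Therefore

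$$
X_0U=\mu\,{\rm tr}\,\mathcal T\Pi-{\rm tr}\,\Lambda\Pi_\perp^2 .
$$

The two terms proportional to $\mu$ cancel in $X_0\ln\varrho$, and what remains equals the right-hand side of Eq. (3.7). This proves Eq. (3.6).

### C. Normalization

The evolution commutes with a change of basis of the solutions, $(\Psi,R)\to(\Psi A,A^\dagger RA)$. Put $\Delta=\det A^\dagger A$. The factors $d\Psi$, $\delta(\Psi^\dagger J\Psi)$, $dR$, and $\varrho$ are multiplied by $\Delta^{\beta N}$, $\Delta^{m-\beta k}$, $\Delta^m$, and $\Delta^{-2n}$, respectively. The exponents add up to zero.

The measure thus descends to configurations modulo changes of basis, where it again solves the Fokker–Planck equation. In the gauge $R=1$ its total weight is

$$
Z_k(\varepsilon,\Lambda)=C_k\int_{\|\Theta\|<1}d\Psi\,\delta(\Psi^\dagger J\Psi)\,\varrho(\Psi,1).\tag{3.9}
$$

We fix the constant $C_k$ by $Z_k(\infty,1)=1$, and set $Z_0=1$.

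The integral converges. Since $\mathcal P<2$ in this gauge, ${\rm tr}\,\Pi\ge{\rm tr}\,\Psi^\dagger\Psi$. Moreover, if $\theta$ is a singular value of $\Theta$, then $2\varepsilon\theta(1-\theta^2)^{-1/2}$ is a singular value of $\mathcal P^{-1/2}\Phi^\dagger J\Phi\mathcal P^{-1/2}$. The norm of the latter matrix is at most ${\rm tr}\,\Pi$. So $\|\mathcal P^{-1}\|$ is bounded by a polynomial in $U$.

Consequently $\varrho$, multiplied by any power of $U$ or $\|\mathcal P^{-1}\|$, is bounded by a Gaussian in $\Psi$. It also vanishes to all orders as $\|\Theta\|\to1$. These bounds justify the differentiations and partial integrations of Sec. IV.

For a non-exploding diffusion with smooth coefficients, a probability measure that solves the stationary Fokker–Planck equation is invariant [13]. Our process does not explode, because Eq. (2.1) is linear and $\mathcal P$ increases. Equation (3.6), normalized, is therefore a stationary state. We denote averages in it by $\langle\cdots\rangle$.

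Finally, write $\Psi=\Psi_0Y^{1/2}$, with $\Psi_0^\dagger\Psi_0=1$. The unitary matrices that commute with $J$ form a connected group that acts transitively on the frames $\Psi_0$. Let $d\Psi_0$ be the invariant measure. The transformation rules above give

$$
d\Psi\,\delta(\Psi^\dagger J\Psi)\propto d\Psi_0\,(\det Y)^{\beta(N-k)}\,dY .\tag{3.10}
$$

## IV. LOCALIZED REGIME

### A. Lyapunov spectrum

We start the process in the stationary state, independently of the disorder. The first step is to check that $\Psi$ grows at the maximal rate.

Let $E$ be the projector on the $k$ leading right singular vectors of $M$, which can be chosen to form a current-free frame. Then

$$
\det(\Psi_0^\dagger E\Psi_0)\le e^{-2(x_1+\dots+x_k)}\det(\Psi_0^\dagger M^\dagger M\Psi_0)\le1 .
$$

Under $d\Psi_0$, the distribution of the left-hand side does not depend on $M$. It has no weight at zero, since the left-hand side is a nonzero analytic function on a connected manifold. The stationary distribution of $\Psi_0$ is absolutely continuous with respect to $d\Psi_0$. Hence $L^{-1}\ln\det\Psi^\dagger\Psi\to2\Omega_k$ in probability.

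The difference $\ln\det\mathcal P-2\ln\det\Psi^\dagger\Psi$ does not depend on the basis, so it is stationary. Thus $L^{-1}\ln\det\mathcal P\to4\Omega_k$. By Eq. (3.8), the increment of $\ln\det\mathcal P$ is $\int_0^Ldy\,{\rm tr}\,\Pi$. The ergodic theorem then gives $4\Omega_k=\langle{\rm tr}\,\Pi\rangle$, that is,

$$
\gamma_1+\dots+\gamma_k=-\frac12\,\frac{\partial}{\partial s}\ln Z_k(\varepsilon,\Lambda+s)\Big|_{s=0}.\tag{4.1}
$$

Equations (3.6), (3.9), and (4.1) determine the whole Lyapunov spectrum, for all seven classes and any $\Lambda$.

From here on the channels are equivalent, $\Lambda=1$. Rescaling $\Psi\to s^{-1/2}\Psi$ and using Eq. (3.10), we find $Z_k(\varepsilon,s)=s^{-2\Omega_k^{\rm st}}Z_k(s\varepsilon,1)$. Therefore

$$
\gamma_k(\varepsilon)=\gamma_k^{\rm st}+\frac12\,\frac{d}{d\ln\varepsilon}\ln\frac{Z_{k-1}(\varepsilon)}{Z_k(\varepsilon)}.\tag{4.2}
$$

### B. Localization length and density of states

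Take $k=N$, and let $2\vartheta$ be the phase of the determinant of the reflection matrix. In a basis with $\Psi^\dagger\Psi=1$, it varies as $\delta\vartheta={\rm tr}\,(J\Psi)^\dagger\delta\Psi$.

We use the node-counting theorem [5,6]. It states that the number of levels between two energies equals the difference of the accumulated phases $\vartheta/\pi$, up to a bounded error. The winding rate does not depend on the initial condition. It is odd in $\varepsilon$, because $\mathcal T$ reverses $\delta\vartheta$. Hence

$$
\pi\mathcal N=\Big\langle X_0\vartheta+\tfrac12\sum_\alpha X_\alpha^2\vartheta\Big\rangle
=\Big\langle X_0\vartheta+\tfrac12\sum_\alpha(X_\alpha\vartheta)(X_\alpha U)\Big\rangle ,\tag{4.3}
$$

where the second form follows by partial integration.

We evaluate Eq. (4.3) in the gauge $\Psi=\Psi_0$. The drift term is $X_0\vartheta=N\varepsilon-2\mu\varepsilon\,{\rm tr}\,\Theta$. Since $\frac12\sum h_\alpha X_\alpha U=\Pi_\perp$, the noise term is

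$$
-{\rm tr}\,\Psi^\dagger J\Pi_\perp\Psi=-{\rm tr}\,\Psi^\dagger J\Pi\Psi .
$$

The last equality holds because $J(\Pi-\Pi_\perp)$ is anti-Hermitian.

Let $\mathcal O$ be the off-diagonal part of $\mathcal P$ in Eq. (3.1). We have $\Psi^\dagger J\Phi=(0,2\varepsilon\Theta)$. By Eq. (3.4), the two diagonal blocks of $\mathcal O\mathcal P^{-1}\Phi^\dagger\Phi$ have equal traces. Thus

$$
\pi\mathcal N=\varepsilon\big\langle N-2\mu\,{\rm tr}\,\Theta-{\rm tr}\,\mathcal O\mathcal P^{-1}\Phi^\dagger\Phi\big\rangle .\tag{4.4}
$$

The integrand is a total derivative. To see this, consider the vector field $\delta R=V\equiv R^2-\Theta\Theta^\dagger$ at fixed $\Psi_0$. It acts as $\delta\mathcal P=\frac12\{\mathcal P,\mathcal P-2\mathcal O\}$. One finds

$$
\begin{gathered}
{\rm div}\,V=2n\,{\rm tr}\,R,\qquad \delta\ln\det\mathcal P=2\,{\rm tr}\,R,\qquad \delta\ln\frac{\det P}{\det Q}=-2\,{\rm tr}\,\Theta,\\
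-\delta U=\tfrac12{\rm tr}\,(\mathcal P-2\mathcal O)\mathcal P^{-1}\Phi^\dagger\Phi=N-{\rm tr}\,\mathcal O\mathcal P^{-1}\Phi^\dagger\Phi .
\end{gathered}
$$

So the quantity averaged in Eq. (4.4) equals $\varrho^{-1}\,{\rm div}(V\varrho)$.

To find the boundary term, we change to $Y=R^{-1}$. The measure becomes $\varrho(\Psi_0Y^{1/2},1)\,d\Psi_0\,dY$, and the vector field becomes $\delta Y=-1+Y\Theta\Theta^\dagger Y$. There is no flux at infinity, nor through the boundary on which $\mathcal P$ is singular. At the remaining boundary, $\det Y=0$, the outward normal velocity is one. Hence

$$
\pi\mathcal N=\varepsilon\,p(0),
$$

where $p(u)$ is the probability density of the smallest eigenvalue of $Y$.

In terms of the eigenvalues $u_i$ of $Y$, Eqs. (3.9) and (3.10) read

$$
Z_k\propto\int d\Psi_0\int\prod_{i=1}^kdu_i\,u_i^{\beta(N-k)}\prod_{i<j}|u_i-u_j|^\beta\,\varrho(\Psi_0u^{1/2},1).
$$

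Take $k=N$ and set $u_N=0$. The last column of $\Psi$ vanishes and drops out of $\varrho$. The Vandermonde factor supplies $\prod_{i<N}u_i^\beta$. What is left is exactly the integrand of $Z_{N-1}$.

Thus $p(0)\propto Z_{N-1}/Z_N$, with a constant that does not depend on $\varepsilon$. As $\varepsilon\to\infty$ we have $\varrho\to e^{-{\rm tr}\,Y}$ and $p(0)\to N$, which fixes the constant:

$$
\mathcal N(\varepsilon)=\frac{N\varepsilon}{\pi}\,\frac{Z_{N-1}(\varepsilon)}{Z_N(\varepsilon)} .\tag{4.5}
$$

Comparing with Eq. (4.2), and using $\gamma_N^{\rm st}=1/2$, we arrive at

$$
\frac1\xi=\frac12\,\frac{d\ln\mathcal N}{d\ln\varepsilon}.\tag{4.6}
$$

Since $\xi_{\rm st}=2$ in our units, this is Eq. (1.1). It holds in all seven classes and, in the chiral classes, for any dimerization.

## V. CROSSOVER BETWEEN THE CHIRAL AND STANDARD CLASSES

### A. Eigenvalue representation

In the chiral classes, Eq. (3.5) gives

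$$
dR\,\delta(\Psi^\dagger J\Psi)\propto\varepsilon^{km}\,dP\,dQ\,\delta\big(a^\dagger b+\tfrac12\varepsilon(P-Q)\big).
$$

We choose the gauge $P=e^{t}$, $Q=e^{-t}$, with $t$ diagonal. Its Jacobian is $\prod_{i<j}|\sinh(t_i-t_j)|^\beta$.

The matrices $a_0=ae^{-t/2}$ and $b_0=be^{t/2}$ then have the weight $\exp(-{\rm tr}\,a_0^\dagger a_0-{\rm tr}\,b_0^\dagger b_0)$. They are subject to the constraint $a_0^\dagger b_0=-\varepsilon\sinh t$. Integrating over $b_0$, and then over $a_0$ at fixed $S=a_0^\dagger a_0$, we obtain

$$
Z_k\propto\varepsilon^{km}\int d^kt\;e^{2\mu\sum_it_i}\prod_{i<j}|\sinh(t_i-t_j)|^\beta\,B_k(\varepsilon\sinh t),\tag{5.1}
$$

$$
B_k(z)=\int_{S>0}dS\,(\det S)^{r-m}\exp\Big[-{\rm tr}\,S-\sum_iz_i^2(S^{-1})_{ii}\Big],\qquad r=\tfrac12\beta(N-k).\tag{5.2}
$$

For $k=1$, $B_1(z)=2|z|^rK_r(2|z|)$. The largest exponent thus follows from a single Bessel integral for every $N$.

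Now use $z_i=\varepsilon\sinh t_i$ as integration variables, and put $\theta_i=\tanh t_i$. At fixed $z_i$ we have $\varepsilon\partial_\varepsilon t_i=-\theta_i$. Also $(\theta_i-\theta_j)\coth(t_i-t_j)=1-\theta_i\theta_j$. Equation (4.2) then becomes

$$
\Omega_k=\Omega_k^{\rm st}+\Big\langle\mu\sum_i\theta_i-\frac12\sum_i\theta_i^2-\frac\beta2\sum_{i<j}\theta_i\theta_j\Big\rangle .\tag{5.3}
$$

The $\theta_i$ are the eigenvalues of $\Theta$ in the gauge $R=1$. They are of order $1/\varepsilon$ at large energy, so the standard values (2.5) are recovered.

### B. Explicit results and checks

Together with the known densities of states [6,7], Eq. (4.6) gives $\xi$ explicitly. For example, in the chiral unitary class $\pi\mathcal N=\varepsilon\varphi'(\varepsilon)$, where $\varphi$ is the phase of a determinant of Hankel functions. Thus

$$
\frac{\xi_{\rm st}}{\xi}=1+\frac{\varepsilon\varphi''(\varepsilon)}{\varphi'(\varepsilon)},\qquad
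\varphi(\varepsilon)=\arg\det\big[H^{(1)}_{\mu+i-j}(\varepsilon)\big]_{i,j=1}^N .\tag{5.4}
$$

Our derivation did not use those densities of states, so they provide independent checks.

*One channel.* By Nicholson's integral, Eq. (5.1) gives $Z_1\propto\varepsilon(J_\mu^2+Y_\mu^2)$. Equations (4.2) and (4.5) then reproduce the results of Ref. [4].

*Two channels, $\beta=2$, $\mu=0$.* Equation (5.1) gives $Z_1\propto\varepsilon^2(J_0J_1+Y_0Y_1)$. With $D=(H_0^{(1)})^2+(H_1^{(1)})^2$, the Thouless formula requires $Z_2\propto\varepsilon^4|D|^2$. Direct differentiation of $\varphi=\arg D$ gives

$$
\mathcal N=\frac{8(J_0J_1+Y_0Y_1)}{\pi^2\varepsilon|D|^2},
$$

which is proportional to $\varepsilon Z_1/Z_2$, as Eq. (4.5) demands.

*Class C, $N=2$.* Here $\Theta=0$ for $k=1$, so $\gamma_1=3/2$ at all energies. The partition function of Ref. [6] gives $\mathcal N\propto\varepsilon^3/(1+4\varepsilon^2)$, and, by the Thouless formula, $\gamma_1+\gamma_2=2+1/(1+4\varepsilon^2)$. Equation (4.6) gives $\gamma_2=\frac12+1/(1+4\varepsilon^2)$, in agreement.

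### C. Vicinity of the band center

Let $\mu=0$. At $\varepsilon=0$ the nonzero exponents form degenerate pairs, $\gamma_k=\gamma_{k+1}=r$ for odd $k<N$. The lifting of this degeneracy at nonzero energy has been observed numerically [14].

The Appendix shows that, at fixed $N$ and for some $\kappa>0$,

$$
\gamma_{k}=r+\frac1{2\ln(\varepsilon_k/\varepsilon)}+O(\varepsilon^\kappa),\qquad
\gamma_{k+1}=r-\frac1{2\ln(\varepsilon_k/\varepsilon)}+O(\varepsilon^\kappa).\tag{5.5}
$$

The energy scale is given in terms of the digamma function $\psi$ by

$$
2\ln\frac{\varepsilon_k}{2}=\psi(1)+\psi\big(\tfrac\beta2\big)+\psi(r)+\psi\big(r+\tfrac\beta2\big)-\psi\big(\tfrac{\beta(k+1)}4\big)-\psi\big(r+\tfrac{\beta(k+1)}4\big).\tag{5.6}
$$

For even $N$, the choice $k=N-1$ yields

$$
\frac{\xi(0)}{\xi(\varepsilon)}=1-\frac{1}{\beta\ln(\varepsilon_{N-1}/\varepsilon)}+O(\varepsilon^\kappa),\qquad \xi(0)=\frac{\xi_{\rm st}}\beta .\tag{5.7}
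$$

Through Eq. (4.6), this matches the known density of states, which is proportional to $\varepsilon^{\beta-1}|\ln\varepsilon|$ [5,6]. Reference [3] suggested that this anomaly might be related to the value of $\xi(0)$. Equation (4.6) makes the connection exact.

For $\beta=1$, the localization length tends to $\xi_{\rm st}$ both as $\varepsilon\to0$ and as $\varepsilon\to\infty$. By Eq. (5.7) it exceeds $\xi_{\rm st}$ at small $\varepsilon$. The continuous function $1/\xi(\varepsilon)$ therefore has a minimum at a finite nonzero energy, for every even $N$. This is the non-monotonic behavior seen in the simulations of Ref. [3].

For $N\gg1$ the scale $\varepsilon_{N-1}$ is of the order of the Thouless energy of a localization volume. For $\beta=1$ it is $1.26\,\hbar v_F/N^2\ell$. The band-center limit is approached very slowly: five decades below this scale, the correction in Eq. (5.7) is still about 9% for $\beta=1$ and 4% for $\beta=2$.

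## VI. CONCLUSIONS

The localization length of a chiral quantum wire has been obtained for the entire crossover to the standard classes. The solution is exact in the number of channels, the energy, and the dimerization. It gives every Lyapunov exponent, and it covers the Bogoliubov–de Gennes classes and inequivalent channels as well. For equivalent channels, the density of states alone determines the localization length. The logarithm in the density of states for even $N$ then appears as an inverse-logarithmic singularity of $\xi$, which forces a non-monotonic crossover in the orthogonal class.

The solution has two limitations. First, it requires Gaussian white noise with $\eta=1$, as does the exact density of states [6]. Other values of $\eta$ are expected to give corrections of relative order $1/N$ [3], but this has not been proved here. Second, we have determined the typical decay of the conductance, and not the fluctuations of $\ln g$ in the crossover.

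## APPENDIX: LOW-ENERGY EXPANSION

Here we derive Eqs. (5.5) and (5.6). Let $\mu=0$ and $\varepsilon<1$. The constants $C$ and $\kappa>0$ depend only on $N$ and $\beta$, and may change from line to line.

Order the variables as $|z_1|\le\dots\le|z_k|$, and define

$$
c_i=\varepsilon\cosh t_i,\qquad \sigma_i={\rm sgn}\,z_i,\qquad \Sigma_j=\sum_{i\ge j}\sigma_i .
$$

Let $\chi=0$ for even $k$ and $\chi=1$ for odd $k$. The average in Eq. (5.3) is taken with the weight

$$
dW=\varepsilon^{\beta(k^2-\chi)/2}\prod_{i<j}|\sinh(t_i-t_j)|^\beta\,B_k(z)\prod_i\frac{dz_i}{c_i}.
$$

We write Eq. (5.3) as $\Omega_k(\varepsilon)-\Omega_k(0)=\langle F\rangle$, where $\Omega_k(0)=\Omega_k^{\rm st}-k/2+\beta(k-\chi)/4$ is the band-center value and

$$
F=\tfrac14(2-\beta)\sum_i(1-\theta_i^2)+\tfrac14\beta\Big[\chi-\Big(\sum_i\theta_i\Big)^2\Big].
$$

### 1. Bounds on the weight

Write $S=TT^\dagger$, with $T$ lower triangular. Then $(S^{-1})_{jj}\ge T_{jj}^{-2}$, and Eq. (5.2) gives

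$$
B_k\le C\prod_j|z_j|^{\nu_j}K_{\nu_j}(2|z_j|),\qquad \nu_j=r-\tfrac12\beta(j-1).
$$

Hence

$$
B_k(z)\prod_j|z_j|^{\beta(j-1)}\le C\lambda\,e^{-\sum_j|z_j|},\tag{A1}
$$

with $\lambda=1$ for $k<N$ and $\lambda=1+|\ln|z_1||$ for $k=N$.

For $k<N$ we have $r\ge1/2$. Use $1-e^{-x}\le x^{1/4}$ and $(S^{-1})_{11}\le({\rm tr}\,S)^{k-1}/\det S$. The same estimate, with $r$ replaced by $r-1/4$, gives

$$
\big|B_k(z)-B_k(0,z_2,\dots,z_k)\big|\prod_{j\ge2}|z_j|^{\beta(j-1)}\le C|z_1|^{1/2}e^{-\sum_{j\ge2}|z_j|}.\tag{A2}
$$

For $i<j$ one has $|\sinh(t_i-t_j)|\le2|\sinh t_j|(\cosh t_i)^{-\sigma_i\sigma_j}$. Since $2\sigma_i\Sigma_{i+1}=\Sigma_i^2-\Sigma_{i+1}^2-1$, it follows that

$$
\prod_{i<j}|\sinh(t_i-t_j)|\le C\prod_j\Big(\frac{|z_j|}{\varepsilon}\Big)^{j-1}\Big(\frac{c_j}\varepsilon\Big)^{1/2}\Big(\frac{c_{j-1}}{c_j}\Big)^{\Sigma_j^2/2},\qquad c_0\equiv\varepsilon .
$$

Now $\Sigma_j^2\ge1$ whenever $k-j$ is even. Combining this with Eq. (A1), we find

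$$
dW\le C\lambda\,c_{1+\chi}^\beta\Big(\frac\varepsilon{c_1}\Big)^{\beta(\Sigma_1^2-\chi)/2}\Big(\frac{c_1}{c_2}\Big)^{\beta(\Sigma_2^2+\chi-1)/2}\prod_je^{-|z_j|/2}\frac{dz_j}{c_j}.\tag{A3}
$$

For $k=1$, factors and conditions that involve $z_2$ are to be omitted.

Each integral in Eq. (A3) contributes at most a power of $|\ln\varepsilon|$. Up to a total weight $O(\varepsilon^\kappa)$, we may therefore assume that $|z_{1+\chi}|>\varepsilon^{1/2}$ and $|\Sigma_1|=\chi$.

If all $|z_i|>\varepsilon^{3/4}$, we may make the following replacements, with relative error $O(\varepsilon^{1/2})$:

$$
c_i\to|z_i|,\qquad
|\sinh(t_i-t_j)|\to
\begin{cases}|z_i^2-z_j^2|/(2|z_iz_j|),&\sigma_i=\sigma_j,\\[2pt] 2|z_iz_j|/\varepsilon^2,&\sigma_i\ne\sigma_j.\end{cases}
$$

This turns $dW$ into a weight $dW_0$ that does not depend on $\varepsilon$. In the same region $F=O(\varepsilon^{1/2})$.

For even $k$, this region contains all but $O(\varepsilon^\kappa)$ of the weight, and the total weight tends to a positive constant. Thus

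$$
\Omega_k(\varepsilon)-\Omega_k(0)=O(\varepsilon^\kappa)\qquad(k\text{ even}).\tag{A4}
$$

### 2. Odd $k<N$

By Eqs. (A2) and (A3), the density of $\ln|z_1|$ under $dW_0$ in the sector $\Sigma_1=1$ is $H+O(|z_1|^\kappa)$ as $z_1\to0$, with $H>0$. So there is a constant $b_k$ such that

$$
\int_{\Sigma_1=1,\;|z_1|>\delta}dW_0=H\Big(\ln\frac1\delta+b_k\Big)+O(\delta^\kappa).
$$

It remains to treat the region $|z_1|<\varepsilon^{3/4}$, $|z_2|>\varepsilon^{1/2}$. By Eq. (A3), only $\Sigma_2=0$ contributes. The product $\prod_{j\ge2}|\sinh(t_1-t_j)|$ then equals $\prod_{j\ge2}|z_j|/\varepsilon$, with relative error $O(\varepsilon^{1/2})$.

Together with Eq. (A2), this shows that the weight in this region is $H\,dt_1$, with total error $O(\varepsilon^\kappa)$. The observable there is $F=\frac12\cosh^{-2}t_1+O(\varepsilon)$. Adding the two regions and the two sectors $\Sigma_1=\pm1$, we get, up to $O(\varepsilon^\kappa)$,

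$$
\int dW=2H\,{\rm arsinh}\,\varepsilon^{-1/4}+2H\big(\ln\varepsilon^{-3/4}+b_k\big)=2H\ln\frac{2e^{b_k}}\varepsilon,\qquad \int F\,dW=H .
$$

With Eq. (A4), this proves Eq. (5.5), with $\varepsilon_k=2e^{b_k}$.

To find $b_k$, let $k=2l+1$ and consider, for small $\zeta>0$,

$$
I(\zeta)=\int_{\Sigma_1=1}dW_0\prod_i|z_i|^{2\zeta\sigma_i}=H\Big[\frac1{2\zeta}+b_k+O(\zeta)\Big].
$$

The pole comes from $z_1\to0$, where the remaining signs are balanced. The integral over the remaining variables is then even in $\zeta$, so it does not affect the constant term.

The squares of the $l+1$ positive and the $l$ negative $z_i$ can be regarded as the eigenvalues of two positive matrices. In $I(\zeta)$ these matrices are integrated with their invariant measures, and their determinants carry the powers

$$
p=\tfrac12\beta l+\zeta,\qquad q=\tfrac12\beta(l+1)-\zeta .
$$

We use the matrix gamma integral for $j\times j$ matrices [15],

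$$
\int_{A>0}dA\,(\det A)^{p-1-\beta(j-1)/2}e^{-{\rm tr}AA'}\propto\Gamma_j(p)(\det A')^{-p},\qquad \Gamma_j(p)=\prod_{i=0}^{j-1}\Gamma\big(p-\tfrac12\beta i\big).
$$

With $S$ divided into blocks of sizes $l+1$ and $l$, it gives

$$
I\propto\Gamma_{l+1}(p)\Gamma_l(q)\int dS\,(\det S)^{r+p+q-m}(\det S_{11})^{-q}(\det S_{22})^{-p}e^{-{\rm tr}\,S}.
$$

Substitute $S_{12}=S_{11}^{1/2}XS_{22}^{1/2}$. The integral over $X$ depends only on $p+q$, and hence not on $\zeta$. The other two integrals are again gamma integrals, so that

$$
I(\zeta)\propto\Gamma_{l+1}(p)\,\Gamma_{l+1}(r+p)\,\Gamma_l(q)\,\Gamma_l(r+q).
$$

Finally, $2b_k=\partial_\zeta\ln[\zeta I(\zeta)]$ at $\zeta=0$. The sums of digamma functions telescope, and the result is Eq. (5.6).
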